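\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\etop}{e_{\mathrm{top}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}

\title{Hilbert squares of degeneracy loci via secant lines}
\author{Claude}
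\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fatighenti, Meazzini, Mongardi and Ricolfi realised the Hilbert square of
the degeneracy locus of a general matrix of linear forms, in a certain
numerical range, as a zero locus in a product of three Grassmannians. We
give a short proof of their theorem in its full range, using one dimension
count and two mutually inverse constructions of linear algebra. The same
argument compares the Euler characteristics of the two varieties at the
boundary of the range.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert square $\Hilb^2(S)$ of a projective variety $S$ is easy to
define, but equations for it are known only for special $S$; see for
instance \cite{HMS,IM,RRS}. An infinite series of examples was found by
Fatighenti, Meazzini, Mongardi and Ricolfi \cite{FMMR}. There
$S\subset\PP^s$ is the locus where a general morphism
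\[
\varphi\colon \cO_{\PP^s}^{\oplus n+m}\to\cO_{\PP^s}(1)^{\oplus n}
\]
fails to be surjective. The coefficients of $\varphi$ form a tensor
$\omega$, which can be viewed as a section of
$\cU^\vee\boxtimes\cU^\vee\boxtimes\cU^\vee$ with zero scheme
\[
Z=V(\omega)\subset\Gr(2,n)\times\Gr(2,s+1)\times\Gr(n+m-2,n+m).
\]
The purpose of this note is to give a simple proof of their main result
\cite[Theorem 6.2]{FMMR}.

\begin{thm}\label{thm:main}
Let $n\geq3$, $m\geq0$ and $m+2\leq s\leq 2m+3$, with $n>2s-2m-3$. For
general $\varphi$, the schemes $Z$ and $\Hilb^2(S)$ are isomorphic.
\end{thm}

The idea is to view $S$ as a linear section of the Segre variety
$\PP^{n-1}\times\PP^s$. A point of $Z$ gives a quadric
$\PP^1\times\PP^1\subset\PP^3$ and a line in this $\PP^3$, which meet in a
length $2$ subscheme of $S$. The subscheme gives back the two factors
$\PP^1$ and the line, as its linear spans in three projective embeddings
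of $S$.

The closest earlier argument is that of Iliev and Manivel
\cite[Proposition 1]{IM} for the quartic K3 surface, $(n,s,m)=(4,3,0)$.
From them we take the description of the map $Z\to\Hilb^2(S)$, the rank
condition (R) below, and the recipe for the inverse at a general pair of
points. They obtain a birational morphism, and conclude because both
canonical bundles are trivial. This last step is not available in general.
The proof in \cite{FMMR} instead sorts the points of $Z$ into four types by
an eigenvalue analysis, and eliminates two types by studying special lines
on $S$. Five triples $(n,s,m)$ need separate arguments, involving Picard
groups and Noether--Lefschetz theory. The conclusion then relies on the
smoothness of both varieties and the connectedness of $\Hilb^2(S)$.

We add two observations. First, the inverse map, once expressed through
spans, makes sense for \emph{every family} of length $2$ subschemes,
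reduced or not. So there is no need to classify the points of $Z$, nor to
know anything about smoothness, connectedness or canonical bundles.
Second, a single dimension count supplies all the genericity required, with
no exceptional triples. The resulting proof uses only the universal
properties of Grassmannians and Hilbert schemes, and it applies to every
$\varphi$ satisfying two explicit conditions (Theorem~\ref{thm:iso}).

Section~\ref{sec:setup} fixes the setup, Section~\ref{sec:lemmas} contains
three short lemmas, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:iso}. Section~\ref{sec:limit}, which is not needed for the
proof, treats the limit case $n=2s-2m-3$. We find that the formula of
\cite[Conjecture 7.6]{FMMR} holds for surfaces and threefolds, and we
correct it in higher dimension.

\subsection*{Notation}
Schemes are of finite type over $\CC$, intersections are scheme-theoretic,
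and fibres are taken over closed points. Projective bundles and
Grassmannians parametrise subspaces, and $\cU$ is the tautological
subbundle. A \emph{subbundle} is the image of a fibrewise injective map of
vector bundles. Given a scheme $T$, we write $X_T=X\times T$ for a scheme
$X$ and $V_T=V\otimes\cO_T$ for a vector space $V$. A \emph{length $2$
family} in $X_T$ is a closed subscheme that is finite and flat of degree
$2$ over $T$, that is, a $T$-point of $\Hilb^2(X)$.

\section{Setup}\label{sec:setup}

Put $c=n+m$, and let $A=\CC^n$, $B=\CC^{s+1}$ and $C=(\CC^{c})^\vee$. The
morphism $\varphi$ is an $n\times c$ matrix $M_b$ depending linearly on
$b\in B$, the scheme $S\subset\PP(B)$ is defined by its $n\times n$ minors,
and $\omega(a,b,y)=a^tM_b\,y$. We encode these data in the linear map
\[
\mu\colon A\otimes B\to C,\qquad \mu(a\otimes b)=a^tM_b .
\]
A general $\varphi$ is the same as a general $\mu\in\Hom(A\otimes B,C)$.

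Taking annihilators identifies $\Gr(c-2,c)$ with $\Gr(2,C)$, and the bundle
$\cU^\vee$ on the former with the universal quotient of $C$. Hence a
$T$-point of $Z$ is a triple of rank $2$ subbundles
\begin{equation}\label{eq:Z}
\cA\subset A_T,\quad \cB\subset B_T,\quad \cC\subset C_T
\qquad\text{such that}\qquad \mu(\cA\otimes\cB)\subset\cC .
\end{equation}

As in \cite{FMMR,IM}, we consider the linear section of the Segre variety
\[
\Gamma=\bigl(\PP(A)\times\PP(B)\bigr)\cap\PP(\ker\mu)\subset\PP(A\otimes B).
\]
Throughout, $A'\subset A$ and $B'\subset B$ denote $2$-dimensional
subspaces, and $a\in A$, $b\in B$ denote nonzero vectors. We shall need two
conditions on $\mu$, one on lines and one on ranks.
\begin{itemize}
\item[(L)] $\Gamma$ contains no line of $\PP(A\otimes B)$.
\item[(R)] $\dim\mu(A'\otimes B')\geq2$ for all $A'$ and $B'$.
\end{itemize}
A tensor $a_1\otimes b_1+a_2\otimes b_2$ has rank $2$ unless the $a_i$ or
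the $b_i$ are proportional. So the lines on the Segre variety are the
$\PP(a\otimes B')$ and the $\PP(A'\otimes b)$, and (L) says that $\mu$
vanishes on no subspace $a\otimes B'$ or $A'\otimes b$.

\section{Preparation lemmas}\label{sec:lemmas}

\subsection{Excluding special subspaces}
The numerical hypotheses enter only in the following count.

\begin{lemma}\label{lem:count}
If $m\geq0$, $s\leq2m+3$ and $n>2s-2m-3$, then a general $\mu$ satisfies
\textup{(L)} and \textup{(R)}.
\end{lemma}

\begin{proof}
Vanishing on a given $k$-dimensional subspace $W\subset A\otimes B$ imposes
$kc$ independent linear conditions on $\mu$. If $W$ moves in a family of
dimension $d$, the pairs $(W,\mu)$ with $\mu(W)=0$ therefore form a variety
of dimension $\dim\Hom(A\otimes B,C)-(kc-d)$. When $kc-d>0$, it follows
that a general $\mu$ vanishes on no member of the family.

Condition (L) concerns the first two families below, and (R) concerns the
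third.
\[
\begin{array}{lccc}
\toprule
W & k & d & kc-d\\
\midrule
a\otimes B' & 2 & (n-1)+2(s-1) & n-(2s-2m-3)\\
A'\otimes b & 2 & 2(n-2)+s & 2m+4-s\\
\text{a hyperplane in some } A'\otimes B' & 3 & 2(n-2)+2(s-1)+3
   & n-(2s-2m-3)+m\\
\bottomrule
\end{array}
\]
The entries of the last column are positive by hypothesis.
\end{proof}

\subsection{Projections and spans}
The next two lemmas are standard (for the first, compare
\cite[\S2.1]{FMMR}). We include their proofs.

\begin{lemma}\label{lem:proj}
Assume \textup{(L)}. The projections of $\Gamma$ to $\PP(A)$ and to
$\PP(B)$ are closed immersions, and the second identifies $\Gamma$ with $S$.
\end{lemma}

\begin{proof}
Since $\mu$ vanishes on no $A'\otimes b$, the map
$\mu(-\otimes b)\colon A\to C$ has rank at least $n-1$ for every $b$.
Locally on $\PP(B)$, invertible row and column operations thus bring its
matrix $M^t$ to the form
$\left(\begin{smallmatrix}I_{n-1}&0\\0&g\end{smallmatrix}\right)$, where
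$g$ is a column of regular functions. Then $S$ is defined by $g=0$. In the
corresponding fibre coordinates $[z_1:\dots:z_n]$, the scheme $\Gamma$ is
defined by $z_1=\dots=z_{n-1}=0$ and $z_ng=0$, so it projects
isomorphically onto $S$. Exchanging $A$ and $B$, the same argument shows
that $\Gamma$ projects isomorphically onto a closed subscheme of $\PP(A)$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $V$ be a vector space. A length $2$ family $\xi\subset\PP(V)_T$
determines a rank $2$ subbundle $\langle\xi\rangle\subset V_T$, its
\emph{span}, compatibly with base change. For every subbundle
$\cE\subset V_T$,
\[
\xi\subset\PP(\cE)\iff\langle\xi\rangle\subset\cE .
\]
\end{lemma}

\begin{proof}
As $p\colon\xi\to T$ is finite and flat of degree $2$, the sheaf
$p_*\cO_\xi(1)$ is locally free of rank $2$ and commutes with base change.
The restriction map $r\colon V_T^\vee\to p_*\cO_\xi(1)$ is surjective on
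fibres, because linear forms separate points and tangent vectors. Let
$\langle\xi\rangle$ be the image of $r^\vee$. Both sides of the equivalence
say that $r$ vanishes on the annihilator of $\cE$.
\end{proof}

\section{The isomorphism with the Hilbert square}\label{sec:iso}

By Lemma~\ref{lem:count}, Theorem~\ref{thm:main} is a special case of the
following statement.

\begin{theorem}\label{thm:iso}
For every $\mu$ satisfying \textup{(L)} and \textup{(R)}, there is an
isomorphism of schemes $Z\cong\Hilb^2(S)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:proj} we may replace $S$ by $\Gamma$. For every scheme
$T$ we construct a bijection between triples \eqref{eq:Z} and length $2$
families in $\Gamma_T$. Given rank $2$ subbundles $\cA\subset A_T$ and
$\cB\subset B_T$, we write
\[
Q=\PP(\cA)\times_T\PP(\cB)\subset\PP(\cA\otimes\cB).
\]
Locally on $T$, this is the quadric defined by the determinant of a
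$2\times2$ matrix.

\smallskip
\emph{Step 1: from a triple to a family.}
Let $(\cA,\cB,\cC)$ be as in \eqref{eq:Z}. By (R), the map
$\mu\colon\cA\otimes\cB\to\cC$ is surjective, so its kernel $\cK$ is a
subbundle of rank $2$. Put
\[
\xi=Q\cap\Gamma_T=Q\cap\PP(\cK).
\]
Locally on $T$, the subscheme $\xi\subset\PP(\cK)$ is defined by one binary
quadratic form. By (L), this form is nonzero on every fibre. After a local
change of coordinates its leading coefficient is therefore a unit, so $\xi$
is defined by a monic quadratic polynomial over $\cO_T$. Hence $\xi$ is a
length $2$ family.

\smallskip
\emph{Step 2: from a family to a triple.}
Let $\xi\subset\Gamma_T$ be a length $2$ family. It lies in
$\PP(A\otimes B)_T$, and by Lemma~\ref{lem:proj} it also embeds in
$\PP(A)_T$ and in $\PP(B)_T$. Let $\cK$, $\cA$ and $\cB$ be its spans in
these three spaces. Then $\xi\subset Q\subset\PP(\cA\otimes\cB)$ and
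$\xi\subset\PP(\ker\mu)_T$, so Lemma~\ref{lem:span} gives
$\cK\subset\cA\otimes\cB$ and $\mu(\cK)=0$. Thus $\mu$ induces a map
\[
(\cA\otimes\cB)/\cK\longrightarrow C_T .
\]
Its source is a vector bundle of rank $2$, so by (R) it is fibrewise
injective. Its image $\cC=\mu(\cA\otimes\cB)$ is therefore a rank $2$
subbundle, and $(\cA,\cB,\cC)$ satisfies \eqref{eq:Z}.

\smallskip
\emph{Step 3: the constructions are mutually inverse.}
Start from a triple $(\cA,\cB,\cC)$. The family of Step 1 lies in $Q$, so
its spans in $A_T$ and $B_T$ are contained in $\cA$ and $\cB$. Being
subbundles of rank $2$, they equal $\cA$ and $\cB$. Since
$\mu(\cA\otimes\cB)=\cC$, Step 2 returns the original triple.

Start from a family $\xi$. Applying Step 2 and then Step 1 gives the length
$2$ family $\xi'=Q\cap\Gamma_T$, which contains $\xi$. The surjection
$\cO_{\xi'}\to\cO_\xi$ of locally free $\cO_T$-modules of rank $2$ is an
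isomorphism, so $\xi'=\xi$.

Both constructions commute with base change. Hence $Z$ and
$\Hilb^2(\Gamma)$ represent the same functor.
\end{proof}

\begin{remark}
The map of Step 1 is the morphism $\vartheta$ of \cite{FMMR}. The special
lines of types $\boldsymbol{b}$ and $\boldsymbol{d}$, identified there as
the obstruction to the theorem, come from the first and third rows of the
table in Lemma~\ref{lem:count}. The use of (L) in Step 1 is an instance of
a classical principle: on an intersection of quadrics containing no line, a
length $2$ subscheme is recovered from its secant line (see
e.g.~\cite[Lemma 3.1]{ACP}).
\end{remark}

\begin{remark}
Nothing above uses that the characteristic is zero, so
Theorems~\ref{thm:main} and~\ref{thm:iso} hold over any algebraically
closed field.
\end{remark}

\section{The limit case}\label{sec:limit}

When $n=2s-2m-3$ and $m\geq1$, condition (R) still holds, and (L) fails
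only along finitely many lines. We can then compare $Z$ and $\Hilb^2(S)$ by
removing the contribution of these lines, in the spirit of the computation
of Galkin and Shinder for cubic hypersurfaces \cite{GS}.

\begin{proposition}\label{prop:limit}
Let $m\geq1$, $m+3\leq s\leq2m+3$ and $n=2s-2m-3$. For general $\varphi$,
the topological Euler characteristics satisfy
\[
\etop(\Hilb^2(S))-\etop(Z)=(4-n)N,\qquad\text{where}\quad
N=\frac1s\binom{n+m+1}{s-1}\binom{n+m}{s-1}.
\]
Since $n$ is odd, it follows that $Z\not\cong\Hilb^2(S)$.
\end{proposition}

\begin{proof}
In the table of Lemma~\ref{lem:count}, the last two rows still have
$kc-d>0$. So (R) holds, $\mu$ vanishes on no $A'\otimes b$, and the proof
of Lemma~\ref{lem:proj} gives $\Gamma\cong S$.

The locus of maps of rank at most $s-1$ in $\PP(\Hom(B,C))$ has codimension
$2(c-s+1)=n-1$, and by Giambelli's formula \cite[Example 19.10]{Harris} its
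degree is
\[
\prod_{i=0}^{1}\frac{(c+i)!\,i!}{(s-1+i)!\,(c-s+1+i)!}=N.
\]
The map $a\mapsto\mu(a\otimes-)$ embeds $\PP(A)$ as a general linear
subspace of dimension $n-1$. It therefore meets this locus in $N$ distinct
points $[a_i]$, each of rank exactly $s-1$. Let $B_i\subset B$ be their
kernels. The lines in $\Gamma$ are then the $N$ disjoint lines
$\ell_i=\PP(a_i\otimes B_i)$. Every other nonempty fibre of
$\Gamma\to\PP(A)$ is a reduced point. So a length $2$ subscheme of $\Gamma$
contained in no $\ell_i$ embeds in $\PP(A)$. By Nakayama's lemma, the same
holds for families of such subschemes.

In both Steps 1 and 2 of Theorem~\ref{thm:iso}, the bundle $\cK$ is at once
the kernel of $\mu$ on $\cA\otimes\cB$ and the span of $\xi$. That proof
therefore gives an isomorphism
\[
Z\smallsetminus\bigsqcup_{i=1}^N Z_i\;\cong\;
\Hilb^2(\Gamma)\smallsetminus\bigsqcup_{i=1}^N\Hilb^2(\ell_i),
\]
where $Z_i\subset Z$ is the closed subset on which $\PP(\cK)=\ell_i$. A
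point $(A',B',C')$ of $Z$ lies in $Z_i$ if and only if $a_i\in A'$ and
$B'=B_i$. For each $A'$ containing $a_i$, the space $\mu(A'\otimes B_i)$
has dimension at most $2$, hence exactly $2$ by (R), so there is exactly
one choice of $C'$. Thus $Z_i$ projects bijectively onto
$\PP(A/\CC a_i)=\PP^{n-2}$, whereas $\Hilb^2(\ell_i)\cong\PP^2$. By
additivity, the difference of the Euler characteristics is
$N\bigl(3-(n-1)\bigr)$.
\end{proof}

\begin{example}
For $(n,s,m)=(3,4,1)$ and $(5,5,1)$, Proposition~\ref{prop:limit} gives the
differences $10$ and $-105$, in agreement with
\cite[Examples 7.2 and 7.5]{FMMR}. In general, \cite[Conjecture 7.6]{FMMR}
predicts the value $(-1)^{\dim S}N$. Since $\dim S=s-m-1$, we have
$4-n=5-2\dim S$, so the prediction is correct exactly when $\dim S$ is $2$
or $3$. For the fourfold with $(n,s,m)=(7,7,2)$, one has $N=2520$ and the
difference is $-7560$. The intended consequence of the conjecture does
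hold: in the range of Proposition~\ref{prop:limit}, the strict inequality
$n>2s-2m-3$ in Theorem~\ref{thm:main} cannot be relaxed to allow equality.
\end{example}

\begin{thebibliography}{9}

\bibitem{ACP}
M.~Andreatta, C.~Ciliberto and R.~Pignatelli,
\emph{Birational geometry of the twofold symmetric product of a Hirzebruch
surface via secant maps}, arXiv:2501.02920.

\bibitem{FMMR}
E.~Fatighenti, F.~Meazzini, G.~Mongardi and A.~T.~Ricolfi,
\emph{Hilbert squares of degeneracy loci},
Rend. Circ. Mat. Palermo (2) \textbf{72} (2023), no.~6, 3153--3183.
Statements and numbering are quoted from arXiv:2204.00437 (April 2022).

\bibitem{GS}
S.~Galkin and E.~Shinder,
\emph{The Fano variety of lines and rationality problem for a cubic
hypersurface}, arXiv:1405.5154.

\bibitem{Harris}
J.~Harris, \emph{Algebraic geometry: a first course},
Graduate Texts in Mathematics 133, Springer, 1992.

\bibitem{HMS}
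J.~D.~Hauenstein, L.~Manivel and B.~Szendr\H{o}i,
\emph{On the equations defining some Hilbert schemes}, arXiv:2103.16363.

\bibitem{IM}
A.~Iliev and L.~Manivel,
\emph{Hyperk\"ahler manifolds from the Tits--Freudenthal magic square},
Eur. J. Math. \textbf{5} (2019); arXiv:1612.08173.

\bibitem{RRS}
\'A.~D.~R\'ios Ortiz, A.~Rojas and J.~Song,
\emph{Projective models for Hilbert squares of $K3$ surfaces},
arXiv:2510.02065.

\end{thebibliography}

\end{document}
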